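\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\overline{\mathfrak g}}
\newcommand{\one}{\mathbf 1}
\newcommand{\St}{\widetilde S}
\newcommand{\ser}[1]{K\langle\!\langle #1\rangle\!\rangle}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Non-geometric automorphisms of the Goldman Lie algebras of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the analogue of Ivanov's rigidity theorem is false for the Goldman Lie algebra in characteristic zero. For every compact oriented surface of negative Euler characteristic, we construct an uncountable group of automorphisms, containing nonabelian free groups, whose nontrivial elements fix every simple closed curve but do not permute the closed curves, even up to scalars. These automorphisms commute with the mapping class group, preserve the Turaev cobracket, and act faithfully on the Lie algebra of unoriented curves.
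\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a field $K$ of characteristic zero and a compact connected oriented surface $S=S_{g,n}$ with genus $g$, $n$ boundary components and $\chi(S)<0$. The Goldman Lie algebra $\g(S)$ has as a basis the free homotopy classes of oriented closed curves on $S$, which we call \textbf{loops}. Its bracket joins two loops at their intersection points \cite{Goldman} (Section~\ref{sec:background} has the definitions).

Ivanov \cite{Ivanov} proved that in genus at least $2$ every automorphism of the curve complex comes from the extended mapping class group $\Mod^\pm(S)$. His metaconjecture \cite{Fifteen} predicts the same for every sufficiently rich object naturally attached to $S$. For $\g(S)$, Chas \cite[Section 12]{Chas} showed that, under natural hypotheses, a permutation of the loops preserving the bracket agrees on simple loops with a mapping class. Gadgil \cite{Gadgil} showed that a homotopy equivalence of surfaces preserving the bracket is homotopic to a homeomorphism; see \cite{DGN} for noncompact surfaces. For the $\mathrm{SL}_2(\mathbb C)$ character variety of a closed surface, whose Poisson bracket is computed by Goldman's, March\'e and Simon \cite{MS} proved that the group of all algebraic automorphisms is a finite extension of the mapping class group; see also \cite{Kim}.

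The results of Chas and Gadgil assume that loops are sent to loops. This leaves open whether $\g(S)$ is rigid as a Lie algebra. We prove that it is not. Let $F$ be the free prounipotent group of rank $2$ over $K$, that is, the group of exponentials of Lie series in two variables.

\begin{thm}
\label{T:main}
The group $F$ acts on $\g(S)$ by Lie algebra automorphisms with the following properties.
\begin{enumerate}
\item No nontrivial element of $F$ acts by a monomial automorphism. In particular, the action is faithful.
\item The action fixes every power of every simple loop. It commutes with $\Mod^\pm(S)$ and with reversing the orientations of loops.
\item The action preserves the Turaev cobracket.
\item No nontrivial element of $F$ acts by a monomial automorphism on the Lie algebra $\g^+(S)$ of unoriented loops.
\item For each $k$, some nontrivial element of $F$ fixes every loop that can be drawn with at most $k$ double points.
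\end{enumerate}
\end{thm}

Here an automorphism is \textbf{monomial} if it sends each loop to a scalar multiple of a loop. The evident automorphisms of $\g(S)$ are all monomial. They are $f_*$ for an orientation-preserving diffeomorphism $f$, $-f_*$ for an orientation-reversing one, reversal of loops, and rescaling by a character $H_1(S;\Z)\to K^\times$. The group $F$ is uncountable and contains a nonabelian free group. So the monomial automorphisms have uncountable index in $\Aut(\g(S))$, even when $K=\mathbb Q$.

The automorphisms are exponentials of derivations that delete a null-homologous subloop. In any Lie bialgebra, contracting the cobracket with a functional that vanishes on all brackets gives a derivation. This is a standard consequence of Drinfeld's cocycle condition \cite{Drinfeld}, and we apply it to the bialgebra of Turaev \cite{Turaev}. Two things are then needed: a supply of such functionals, and a proof that the resulting derivations satisfy no relation. The functionals come from the winding numbers of Chillingworth \cite{Chillingworth}. To rule out relations we would like a curve shaped like a long chain of circles, from which the circles can only be removed in order. There is no room for such chains on $S$. We build them in the universal abelian cover instead, and the derivations ignore the additional crossings created by projecting to $S$.

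We do not determine the whole group $\Aut(\g(S))$. The derivations are defined over $\Z$, but exponentiating them requires division, and we do not settle whether the Goldman Lie ring over $\Z$ has non-monomial automorphisms.

{\bf Outline of the paper.} Section~\ref{sec:background} recalls the bracket, the cobracket and winding numbers. In Section~\ref{sec:construction} we construct the derivations and reduce Theorem~\ref{T:main} to the existence of chains. The chains are built in Section~\ref{sec:torus} for $S_{1,1}$, whose universal abelian cover is planar, and in Section~\ref{sec:general} for all other surfaces.

\section{Background and definitions}
\label{sec:background}

Write $\g=\g(S)$, $\pi=\pi_1(S)$ and $H=H_1(S;\Z)$. The group $H$ is free abelian of rank at least $2$. We identify loops with conjugacy classes in $\pi$, and denote the trivial loop by $\one$.

Represent loops $\alpha$ and $\beta$ by immersions transverse to each other. Their \textbf{Goldman bracket} \cite{Goldman} is
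\[
[\alpha,\beta]=\sum_p \varepsilon_p\,\alpha_p\beta_p .
\]
The sum runs over the intersections $p$, counted as pairs of parameter values, $\varepsilon_p=\pm1$ is the sign of the intersection, and $\alpha_p\beta_p$ is the product of the two curves based at $p$. Thus $\sum_p\varepsilon_p$ is the algebraic intersection number of $\alpha$ and $\beta$.

The loop $\one$ is central, and we put $\gb=\g/K\one$. Reversing the orientations of loops is an automorphism $\iota$ of $\g$. Its fixed subalgebra $\g^+=\g^+(S)$ is Goldman's Lie algebra of \textbf{unoriented loops}, with basis the elements $\gamma+\iota\gamma$.

Let $\gamma:\R/\Z\to S$ be a generic immersion. If $s\ne t$ and $\gamma(s)=\gamma(t)$, let $\gamma_{st}$ be the subloop running from $s$ to $t$, and let $\varepsilon_{st}$ be the sign of the frame $(\gamma'(s),\gamma'(t))$. The \textbf{Turaev cobracket} is
\[
\delta(\gamma)=\sum_{(s,t)}\varepsilon_{st}\,\gamma_{st}\otimes\gamma_{ts}\ \in\ \gb\otimes\gb,
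\]
where the sum is over all such ordered pairs.

\begin{thm}[Turaev \cite{Turaev}]
\label{T:Turaev}
This formula defines a linear map $\delta:\gb\to\gb\otimes\gb$ that makes $\gb$ a Lie bialgebra. That is,
\begin{enumerate}
\item $[h,h']=(h\otimes h')\circ\delta$ is a Lie bracket on the dual space $\gb^*$, and
\item $\delta([x,y])=x\cdot\delta(y)-y\cdot\delta(x)$, where $x\cdot(u\otimes v)=[x,u]\otimes v+u\otimes[x,v]$.
\end{enumerate}
\end{thm}

We need three properties that can be read off from the formula. First,
\begin{equation}
\label{eq:symmetry}
\delta\circ\iota=-(\iota\otimes\iota)\circ\delta,\qquad
\delta\circ f_*=\pm(f_*\otimes f_*)\circ\delta,
\end{equation}
where the sign is $+$ exactly when the diffeomorphism $f$ preserves orientation.

Second, if $\alpha$ is simple and $m\geq1$, then drawing $\alpha^m$ as a coil with $m-1$ double points gives
\begin{equation}
\label{eq:power}
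\delta(\alpha^m)=\pm\sum_{j=1}^{m-1}\left(\alpha^j\otimes\alpha^{m-j}-\alpha^{m-j}\otimes\alpha^j\right)=0 .
\end{equation}

Third, let $\gb_k$ be the span of the loops having a generic representative with at most $k$ double points, and let $\gb_k=0$ for $k<0$. A subloop of a curve has fewer double points than the curve, so
\begin{equation}
\label{eq:filtration}
\delta(\gb_k)\subset\gb_{k-1}\otimes\gb_{k-1}.
\end{equation}

Next we recall winding numbers, in a form adapted to hyperbolic geometry. Give $S$ a hyperbolic metric with geodesic boundary. We attach funnels to the boundary when convenient, which does not change $\g$. Then $\pi<\PSL_2(\R)$, every nontrivial element of $\pi$ is hyperbolic, and $\pi$ acts on $\partial\mathbb H^2=\R/\Z$.

Let $\widetilde\pi$ be the group of all lifts of elements of $\pi$ to homeomorphisms of $\R$, and let $z\in\widetilde\pi$ be the translation by $1$. Then $\widetilde\pi$ is the fundamental group of the unit tangent bundle of $S$, and $z$ is the class of the fiber. Let $\widehat H$ be the abelianization of $\widetilde\pi$, written additively. The kernel of $\widehat H\to H$ is generated by $z$ and is isomorphic to $\Z/N\Z$, where $N=2g-2$ if $S$ is closed and $N=0$ otherwise. Note that $N\ne1$.

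Each nontrivial $a\in\pi$ has a unique lift $\tilde a\in\widetilde\pi$ with a fixed point. This lift fixes every point of $\R$ lying over a fixed point of $a$. If $\gamma$ is the loop represented by $a$, its \textbf{degree} $\deg\gamma\in\widehat H$ is the class of $\tilde a$. The degree projects to the homology class of $\gamma$. So a nontrivial null-homologous loop $\gamma$ has a \textbf{rotation number} $\rot\gamma\in\Z/N\Z$, defined by $\deg\gamma=(\rot\gamma)z$. With the same sign as in \eqref{eq:symmetry},
\begin{equation}
\label{eq:rot}
\rot(\iota\gamma)=-\rot\gamma,\qquad \rot(f_*\gamma)=\pm\rot\gamma .
\end{equation}
The first equation holds because $\tilde a^{-1}$ has a fixed point. For the second, $f$ induces a homeomorphism of $\partial\mathbb H^2$ normalizing $\pi$. Conjugation by a lift of this homeomorphism to $\R$ sends $\tilde a$ to $\widetilde{f_*a}$ and $z$ to $z^{\pm1}$.

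The degree and rotation number of a closed curve in a covering space of $S$ mean those of its projection. A closed curve is \textbf{essential} if it is not null-homotopic.

\begin{lem}
\label{lem:PH}
Let $P$ be a compact subsurface of a covering space of $S$. If its boundary components $c_1,\dots,c_k$ are essential and have the boundary orientation, then $\sum_i\deg c_i=\chi(P)z$.
\end{lem}

\begin{proof}
For nontrivial $a\in\pi$, the one-parameter subgroup through $a$ lifts to a flow on $\R$ with fixed points. Hence the unit tangent lift of the closed geodesic of $a$ represents $\tilde a$. Each $c_i$ is simple and essential, so it is isotopic in the cover to its geodesic. Therefore $\deg c_i$ is the image of the class of the unit tangent lift of $c_i$. By the Poincar\'e--Hopf theorem, the sum of these lifts is homologous to $\chi(P)$ times the fiber in the unit tangent bundle of $P$.
\end{proof}

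Finally, $\ser{X,Y}$ denotes the algebra of power series in noncommuting variables. A \textbf{Lie series} is a series without constant term whose homogeneous parts are Lie polynomials. The exponentials of the Lie series form the group $F\subset\ser{X,Y}$, in which $e^X$ and $e^Y$ generate a free group; see \cite{MKS}.

\section{The construction of $D_r$}
\label{sec:construction}

We begin by showing that the bracket respects degrees.

\begin{lem}
\label{lem:crossing}
If the axes of $a,b\in\pi$ cross, then $ab\ne1$ and $\widetilde{ab}=\tilde a\tilde b$.
\end{lem}

\begin{proof}
The axes are distinct, so $ab\ne1$. Since they cross, there is a closed arc $I\subset\partial\mathbb H^2$ joining the two attracting fixed points and containing neither repelling fixed point. Both $a$ and $b$ map $I$ into itself.

Let $\tilde I\subset\R$ be a component of the preimage of $I$. Each of $\tilde a$ and $\tilde b$ fixes an endpoint of $\tilde I$, and so maps $\tilde I$ into itself. Hence $\tilde a\tilde b$ has a fixed point in $\tilde I$.
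\end{proof}

\begin{lem}
\label{lem:graded}
Any two nontrivial loops $\alpha,\beta$ have representatives for which every term $\alpha_p\beta_p$ is nontrivial and has degree $\deg\alpha+\deg\beta$.
\end{lem}

\begin{proof}
Consider a lift $A$ of the geodesic of $\alpha$ and a lift $B$ of the geodesic of $\beta$. Up to the action of $\pi$, only finitely many such pairs are at distance at most $1$. Distinct axes in a discrete group have no common endpoint. So there is $\eta>0$ such that $A$ and $B$ always coincide, cross, or are more than $\eta$ apart.

Represent $\alpha$ by its geodesic, and $\beta$ by the curve at distance $\eta$ to the left of its geodesic. These curves are transverse, and each of their intersections comes from a crossing pair $A,B$. The corresponding term is represented by $ab$, where $a$ and $b$ represent $\alpha$ and $\beta$ and have axes $A$ and $B$. Now apply Lemma~\ref{lem:crossing}.
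\end{proof}

In particular the nontrivial loops span a subalgebra, which we identify with $\gb$. Thus $\g=K\one\oplus\gb$ as Lie algebras, and every automorphism of $\gb$ extends to $\g$ by fixing $\one$.

For $r\in\Z/N\Z$, define $h_r\in\gb^*$ on nontrivial loops by
\[
h_r(\gamma)=
\begin{cases}
1&\text{if $\gamma$ is null-homologous and $\rot\gamma=r$,}\\
0&\text{otherwise,}
\end{cases}
\]
and set
\[
D_r=(h_r\otimes\id)\circ\delta:\ \gb\to\gb .
\]
Thus $D_r\gamma$ is the signed sum of all ways to delete from $\gamma$ a nontrivial null-homologous subloop of rotation number $r$.

For example, let $\gamma$ be a figure eight on a closed surface, with one lobe an essential separating curve $c$ and the other a nonseparating curve $\beta$. Then $D_r\gamma=\pm\beta$ for $r=\rot c$, and $\exp(D_r)$ sends $\gamma$ to $\gamma\pm\beta$.

\begin{prop}
\label{prop:D}
The operators $D_r$ have the following properties.
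\begin{enumerate}
\item $D_r[x,y]=[D_rx,y]+[x,D_ry]$.
\item $\delta\circ D_r=(D_r\otimes\id+\id\otimes D_r)\circ\delta$.
\item $D_r(\gb_k)\subset\gb_{k-1}$, and $D_r$ kills all powers of simple loops.
\item For a loop $\gamma$, $D_r\gamma$ is a combination of loops homologous to $\gamma$.
\item $D_r$ commutes with orientation-preserving diffeomorphisms. If $\sigma=\iota$, or $\sigma=f_*$ with $f$ orientation-reversing, then $\sigma^{-1}D_r\sigma=-D_{-r}$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We first show that $h_r([\alpha,\beta])=0$ for nontrivial loops $\alpha,\beta$. By Lemma~\ref{lem:graded}, this is clear unless $\deg\alpha+\deg\beta=rz$. In that case $h_r([\alpha,\beta])=\sum_p\varepsilon_p$, which is zero because $\alpha$ and $\beta$ have opposite homology classes.

It follows that $(h_r\otimes\id)(x\cdot(u\otimes v))=h_r(u)[x,v]$. Applying $h_r\otimes\id$ to part 2 of Theorem~\ref{T:Turaev} gives $D_r[x,y]=[x,D_ry]-[y,D_rx]$.

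2. For $h\in\gb^*$ we have $h\circ D_r=[h_r,h]$. After composing with $h\otimes h'$, the required equation becomes
\[
[h_r,[h,h']]=[[h_r,h],h']+[h,[h_r,h']].
\]
This is the Jacobi identity in $\gb^*$, and the functionals $h\otimes h'$ separate the points of $\gb\otimes\gb$.

3. This follows from \eqref{eq:filtration} and \eqref{eq:power}.

4. Only null-homologous subloops are deleted.

5. For orientation-preserving $f$, we have $h_r\circ f_*=h_r$ by \eqref{eq:rot}, so \eqref{eq:symmetry} gives $D_rf_*=f_*D_r$. For $\sigma$ as in the statement, $h_r\circ\sigma=h_{-r}$, so $D_r\sigma=-(h_{-r}\otimes\sigma)\circ\delta=-\sigma D_{-r}$.
\end{proof}

By part 3, any product of more than $k$ of the operators $D_r$ kills $\gb_k$. So for $r,s\in\Z/N\Z$ we may substitute them into power series, which gives an algebra homomorphism
\[
\ser{x,y}\to\mathrm{End}(\gb),\qquad Q\mapsto Q(D_r,D_s).
\]
We now describe the curves that will show this homomorphism is injective.

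Let $\St\to S$ be the universal abelian cover, with deck group $H$. Closed curves in $\St$ project to null-homologous curves, so the essential ones have rotation numbers. Fix a simple closed curve $\beta$ in the interior of $S$ with nonzero homology class $\tau\in H$. Let $c_0$ be a component of its preimage. Then $c_0$ is a properly embedded oriented line, invariant under the deck transformation $\tau$.

A \textbf{chain of type} $(r_1,\dots,r_k)$ consists of the following data in the interior of $\St$.
\begin{enumerate}
\item Pairwise disjoint essential oriented simple closed curves $c_1,\dots,c_k$, disjoint from $c_0$, with $\rot c_i=r_i$.
\item Pairwise disjoint embedded arcs $e_1,\dots,e_k$ whose interiors miss $c_0,\dots,c_k$. The arc $e_i$ joins $c_{i-1}$ to $c_i$, meeting one of them from the left and the other from the right.
\end{enumerate}

\begin{lem}
\label{lem:chain}
Let $r\ne s$, and suppose there is a chain of every type $(r_1,\dots,r_k)$ with entries in $\{r,s\}$. Then for each nonzero $Q\in\ser{x,y}$ there is a loop $\gamma$ with nonzero homology class such that $Q(D_r,D_s)\gamma\ne0$.
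\end{lem}

\begin{proof}
Choose a shortest word occurring in $Q$, and let $q\neq0$ be its coefficient. Under the substitution it becomes $D_{r_1}\cdots D_{r_k}$. Take a chain of type $(r_1,\dots,r_k)$. The union $C$ of its arcs and closed curves is compact, so we can choose $m\ge1$ such that the translates of $C$ under the subgroup $\langle m\tau\rangle$ are pairwise disjoint.

Because of the condition on sides, $c_{i-1}$ and $c_i$ run in the same direction along the two ends of a thin rectangle around $e_i$. Replace these two ends by the diagonals of the rectangle. This joins $c_{i-1}$ and $c_i$, respecting orientations, and creates one transverse double point. Oriented smoothing of that point undoes the operation.

For $0\le j\le k$, perform the operation along $e_1,\dots,e_j$ and along their translates under $\langle m\tau\rangle$. After rounding corners, $c_0$ becomes an immersed line $\tilde\gamma_j$, invariant under $m\tau$, with exactly $j$ orbits of double points. One period projects to a closed curve $\gamma_j$ on $S$ of homology class $m\tau$. In particular $\gamma_0=\beta^m$. The closed subloop of $\tilde\gamma_j$ based at the $i$th double point is the curve $c_{i,j}$ obtained by joining $c_i,\dots,c_j$, and $c_{j,j}=c_j$ up to homotopy.

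Make $\gamma_j$ generic by a $C^1$-small perturbation. Its lift to $\St/\langle m\tau\rangle$ is a closed immersed curve whose only multiple points are $j$ transverse double points, and this remains true after the perturbation. So the description of $\tilde\gamma_j$ is unchanged.

A subloop of $\gamma_j$ is null-homologous exactly when it lifts to a closed subloop of $\tilde\gamma_j$. Hence, whatever other double points $\gamma_j$ has on $S$, its null-homologous subloops are the projections of $c_{1,j},\dots,c_{j,j}$. Deleting $c_{i,j}$ leaves $\gamma_{i-1}$. For every $t\in\Z/N\Z$ we therefore have
\[
D_t\gamma_j=\sum_{i=1}^{j}\pm\,h_t(c_{i,j})\,\gamma_{i-1}.
\]

Each application of an operator lowers the index by at least one, and $D_t\gamma_0=0$. So products of more than $k$ operators kill $\gamma_k$. In a product of exactly $k$ operators the index must drop by one at each step, which gives
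\[
D_{t_1}\cdots D_{t_k}\gamma_k=\pm\,h_{t_1}(c_1)\cdots h_{t_k}(c_k)\,\beta^m .
\]
This equals $\pm\beta^m$ if $(t_1,\dots,t_k)=(r_1,\dots,r_k)$, and is zero otherwise. Since $Q$ contains no word of length less than $k$, we conclude that $Q(D_r,D_s)\gamma_k=\pm q\beta^m\ne0$.
\end{proof}

\begin{prop}
\label{prop:reduction}
Suppose that $r\ne s$, that $\{-r,-s\}=\{r,s\}$, and that there is a chain of every type with entries in $\{r,s\}$. Then Theorem~\ref{T:main} holds for $S$.
\end{prop}

\begin{proof}
Define an involution $\theta$ of $\ser{x,y}$, new generators $u,v$, and Lie polynomials $p_1,p_2$ as follows.
\begin{itemize}
\item If $s=-r$, let $\theta x=-y$ and $\theta y=-x$. Put $u=x-y$, $v=x+y$, $p_1=u$ and $p_2=\ad_v^2u$.
\item If $r=-r$ and $s=-s$, let $\theta x=-x$ and $\theta y=-y$. Put $u=x$, $v=y$, $p_1=\ad_vu$ and $p_2=\ad_v^3u$.
\end{itemize}
In both cases $\theta$ fixes $p_1$ and $p_2$. For $\sigma$ as in part 5 of Proposition~\ref{prop:D},
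\begin{equation}
\label{eq:theta}
\sigma^{-1}Q(D_r,D_s)\,\sigma=(\theta Q)(D_r,D_s).
\end{equation}

The substitution $X\mapsto p_1$, $Y\mapsto p_2$ embeds $\ser{X,Y}$ in $\ser{x,y}$. To see this, order the words of each length in $u,v$ lexicographically, with $v>u$. The largest word in $\ad_v^ju$ is $v^ju$, and a concatenation of such words determines its factors. So distinct words in $X,Y$ go to homogeneous polynomials with distinct largest words. Only finitely many of these polynomials have any given degree, and injectivity follows.

Let $\rho:\ser{X,Y}\to\mathrm{End}(\gb)$ be this substitution followed by $Q\mapsto Q(D_r,D_s)$. Parts 1 and 2 of Proposition~\ref{prop:D} are preserved by commutators and by sums that are finite on each vector. So for a Lie series $L$, the operator $\rho(L)$ satisfies both. It is locally nilpotent by part 3. Hence $\rho(e^L)=\exp\rho(L)$ is an automorphism of $\gb$ preserving both the bracket and the cobracket. Extending to $\g=K\one\oplus\gb$ gives an action of $F$ with property 3 of the theorem. Property 2 follows from parts 3 and 5 of Proposition~\ref{prop:D} together with \eqref{eq:theta}.

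Let $\Phi\in F$ be nontrivial. By Lemma~\ref{lem:chain}, there is a loop $\gamma$ with nonzero homology class such that
\[
w=\rho(\Phi)\gamma-\gamma\ne0 .
\]
Let $k$ be least with $\gamma\in\gb_k$. Then $w\in\gb_{k-1}$, so neither $\gamma$ nor $\iota\gamma$ occurs in $w$. Thus $\rho(\Phi)\gamma=\gamma+w$ is not a multiple of a loop, which proves property 1.

Next, $\rho(\Phi)$ sends $\gamma+\iota\gamma$ to $(\gamma+\iota\gamma)+(w+\iota w)$. By part 4 of Proposition~\ref{prop:D}, the loops in $w$ and the loops in $\iota w$ have opposite nonzero homology classes. So $w+\iota w\ne0$, and it does not involve $\gamma$ or $\iota\gamma$. This proves property 4.

Finally, if $L$ is a nonzero homogeneous Lie polynomial of degree greater than $k$, then $\rho(L)$ kills $\gb_k$. So $e^L$ gives property 5.
\end{proof}

\section{The proof for $S_{1,1}$}
\label{sec:torus}

Let $S=S_{1,1}$. Then $N=0$, and $\St$ is the plane with small open disks around the points of $\Z^2$ removed. We choose $\beta$ so that $c_0$ is a horizontal line.

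\begin{lem}
\label{lem:torus}
For $S=S_{1,1}$, there is a chain of every type with entries in $\{1,-1\}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:PH} with $P=S$ shows that $\partial S$ has rotation number $-1$. The same then holds for each component of $\partial\St$. Let $c$ be a counterclockwise simple closed curve in $\St$ enclosing $j\ge2$ holes. Lemma~\ref{lem:PH}, applied to the region it bounds, gives $\rot c-j=1-j$. So $\rot c=1$, and the clockwise orientation has rotation number $-1$. A type is therefore just a choice of orientations for $c_1,\dots,c_k$.

We choose the curves in the order $c_k,\dots,c_1$, each enclosing at least two holes. Suppose $c_{i+1},\dots,c_k$ and the arcs between them have been chosen inside a disk $B$ of the plane. Suppose also that the outer side of $c_{i+1}$ can be joined to $\partial B$ by an arc otherwise missing this configuration. This holds for $c_k$ alone.

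We will attach $e_{i+1}$ to the outer side of $c_{i+1}$. The two prescribed orientations then determine whether $e_{i+1}$ must meet $c_i$ from the inside or from the outside. In the first case, let $c_i$ surround $B$. In the second, let $c_i$ bound a disk disjoint from $B$. In both cases extend the arc from $\partial B$ to $c_i$, avoiding the holes, to obtain $e_{i+1}$. The outer side of $c_i$ still borders the unbounded complementary region of the configuration, so the construction continues.

Once $c_1$ has been chosen, its orientation determines the side of $c_0$ from which $e_1$ must start. Translate the configuration by an element of $\Z^2$ so that its enclosing disk lies on that side, and join $c_0$ to the outer side of $c_1$.
\end{proof}

\section{The general case}
\label{sec:general}

For the remaining surfaces the cover $\St$ has handles, and we place one curve of the chain in each of many disjoint copies of a fixed subsurface.

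\begin{lem}
\label{lem:genus}
If $S\ne S_{1,1}$, then the interior of $\St$ contains a compact connected subsurface $T$ of genus $2$.
\end{lem}

\begin{proof}
There is a pair of pants $P\subset S$ such that $H_1(P;\Z)\to H$ is injective. Indeed, it suffices that two boundary curves of $P$ be linearly independent in $H$. If $g\ge2$, use nonseparating curves in different handles. If $g=1$, then $n\ge2$, and we use a nonseparating curve and a component of $\partial S$. If $g=0$, then $n\ge3$, and we use two components of $\partial S$.

A component $\widetilde P$ of the preimage of $P$ in $\St$ is then the universal abelian cover of $P$. View $P$ as a disk with two unlinked bands. Then $\widetilde P$ is a thickening of the square grid with vertex set $\Z^2$. For suitable orientations of the bands, the edges at each vertex occur in the cyclic order east, west, north, south.

The boundaries of the unit squares to the northeast and southwest of the origin meet only at the origin. There they use the pairs of edges \{east, north\} and \{west, south\}, which alternate in the cyclic order. So they are simple closed curves in $\St$ that cross exactly once, and a neighborhood of their union is a one-holed torus. Join two disjoint translates of this torus by a band to obtain $T$.
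\end{proof}

\begin{lem}
\label{lem:two}
There are oriented simple closed curves in $T$, each nonseparating in $T$, whose rotation numbers $r,s$ satisfy $r\ne s$ and $\{-r,-s\}=\{r,s\}$.
\end{lem}

\begin{proof}
A nonseparating simple closed curve in $T$ crosses some other closed curve exactly once, so it is essential in $\St$. Let $\Lambda\subset\Z/N\Z$ be the set of rotation numbers of all such curves, with both orientations. By \eqref{eq:rot}, $\Lambda=-\Lambda$.

Suppose that $\Lambda$ has only one element $t$. Take two simple closed curves in $T$ that cross exactly once. Based at the crossing, they represent elements of $\pi$ with crossing axes, and their product is again a nonseparating simple closed curve in $T$. Lemma~\ref{lem:crossing} gives $t=2t$, so $t=0$. On the other hand, $T$ has genus $2$, so it contains a pair of pants whose three boundary curves are each nonseparating in $T$. By Lemma~\ref{lem:PH}, their rotation numbers add up to $-1$. This is a contradiction, since $N\ne1$.

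So $\Lambda$ has at least two elements. If some $r\in\Lambda$ satisfies $r\ne-r$, take $s=-r$. Otherwise take any two distinct elements of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $S=S_{1,1}$, the theorem follows from Lemma~\ref{lem:torus} and Proposition~\ref{prop:reduction}. Otherwise take $T$, $r$ and $s$ from Lemmas~\ref{lem:genus} and~\ref{lem:two}. By Proposition~\ref{prop:reduction}, it is enough to construct a chain of a given type $(r_1,\dots,r_k)$ with entries in $\{r,s\}$.

The line $c_0$ is the union of the $\langle\tau\rangle$-translates of a compact arc. So the elements of $H$ that move $T$ to meet $c_0$ lie in finitely many cosets of $\langle\tau\rangle$. As $H$ has rank at least $2$, infinitely many translates of $T$ miss $c_0$. Each translate meets only finitely many others, and $\St-c_0$ has at most two components. Hence some component $W$ of $\St-c_0$ contains $k$ pairwise disjoint translates $T_1,\dots,T_k$.

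Deck transformations preserve rotation numbers. So we may choose an oriented simple closed curve $c_i$, nonseparating in $T_i$, with $\rot c_i=r_i$. Each $T_i-c_i$ is connected, and therefore so is $W-(c_1\cup\dots\cup c_k)$. Let $W'$ be the corresponding component of the surface obtained by cutting $\St$ along $c_0,\dots,c_k$. Its boundary contains at least one side of $c_0$ and both sides of each of $c_1,\dots,c_k$.

Choose $e_1$ in $W'$ from a side of $c_0$ to the side of $c_1$ required by the definition of a chain. Then, for $i=2,\dots,k$ in turn, choose $e_i$ from the left side of $c_{i-1}$ to the right side of $c_i$, avoiding the earlier arcs. This is always possible. Each arc ends on a boundary circle that no earlier arc has met, so it joins two different boundary components, and cutting along it leaves the surface connected. The curves $c_i$ and the arcs $e_i$ form the required chain.
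\end{proof}

\end{document}
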